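\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fs}{\lfloor s\rfloor}
\newcommand{\cs}{\lceil s\rceil}
\newcommand{\PP}{{\cal P}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newenvironment{pf}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A Short Proof of the Lan--Lu--Shi Theorem on Graphs with Diameter $n-e$ and Least Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G^{min}_{n,n-e}$ be a connected graph of order $n$ and diameter $n-e$ whose adjacency spectral radius is as small as possible. For $e\ge 6$ and large $n$, Lan, Lu and Shi proved that $G^{min}_{n,n-e}$ is a tree consisting of a long path, two pendant paths of length two next to its ends, and $e-5$ almost evenly spaced leaves. We give a short proof that relies only on the Perron--Frobenius theorem. Along each internal path the Perron vector is a hyperbolic cosine, and we compare trees by moving branch vertices while the minima of these functions stay fixed. The proof works for all $n\ge 13e-46$, and it also yields the exact minimizers for $e=6,7,8$.
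\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. We write $A(G)$ for the adjacency matrix of a graph $G$ and $\rho(G)$ for its largest eigenvalue, the {\em spectral radius} of $G$. Graphs of small spectral radius have a long history. Smith \cite{Smith} listed the connected graphs with $\rho\le 2$. The list was extended to $\rho\le\sqrt{2+\sqrt5}$ by Cvetkovi\'c, Doob and Gutman \cite{CDG} and by Brouwer and Neumaier \cite{BN}. Woo and Neumaier \cite{WN} described the possible shapes up to $\frac32\sqrt2$.

Van Dam and Kooij \cite{DK} asked for the connected graphs of order $n$ and diameter $D$ with least spectral radius. Such a graph is called a {\em minimizer} and is denoted by $G^{min}_{n,D}$. For $D=n-e$, the answer was found in \cite{DK} for $e\le3$, in \cite{YSL} for $e=4$, and in \cite{CDK} for $e=5$. Diameters between $n/2$ and roughly $2n/3$ are treated in \cite{LL,LS}. For $e\ge6$ and large $n$, Cioab\u{a}, van Dam, Koolen and Lee \cite[Theorem 5.2]{CDK} confined the minimizers to three families of trees. They conjectured that only the following family occurs, and they predicted the minimizers for $e=6,7$.

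Throughout, put
$$D=n-e,\qquad r=e-4,\qquad s=\frac{n-6}{e-4}-2 .$$
Take a {\em main path} $0\sim1\sim\cdots\sim D$ and vertices $2=m_0<m_1<\cdots<m_r=D-2$ on it. Attach a pendant $P_2$ (two new vertices) at each of $m_0$ and $m_r$, and a leaf at each of $m_1,\ldots,m_{r-1}$. The resulting tree has order $n$ and diameter $D$. It is denoted by $T_{(k_1,\ldots,k_r)}$, where $k_i=m_i-m_{i-1}-1$, so that $\sum k_i=n-2e$ (see Figure \ref{fig}). These trees form the family $\PP_{n,e}$. A segment $[m_{i-1},m_i]$ between consecutive vertices of degree $3$ is an {\em internal path}.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{0.75cm}
\begin{picture}(15,3)(0,-0.8)
\multiput(0,0)(1,0){3}{\circle*{0.18}}
\multiput(13,0)(1,0){3}{\circle*{0.18}}
\multiput(2,1)(0,1){2}{\circle*{0.18}}
\multiput(13,1)(0,1){2}{\circle*{0.18}}
\multiput(5,0)(0,1){2}{\circle*{0.18}}
\multiput(10,0)(0,1){2}{\circle*{0.18}}
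\multiput(0,0)(13,0){2}{\line(1,0){2}}
\multiput(2,0)(11,0){2}{\line(0,1){2}}
\multiput(5,0)(5,0){2}{\line(0,1){1}}
\multiput(2.1,0)(0.5,0){22}{\line(1,0){0.3}}
\put(7.1,0.6){$\cdots$}
\put(3.3,0.25){$k_1$}\put(11.3,0.25){$k_r$}
\put(-0.1,-0.7){$0$}\put(1.7,-0.7){$m_0$}\put(4.7,-0.7){$m_1$}
\put(9.5,-0.7){$m_{r-1}$}\put(12.7,-0.7){$m_r$}\put(14.8,-0.7){$D$}
\end{picture}
\end{center}
\caption{The tree $T_{(k_1,\ldots,k_r)}$.}\label{fig}
\end{figure}

Lan, Lu and Shi \cite{LLS} proved these conjectures. Their main theorem consists of items 1--3 and the last sentence below, for sufficiently large $n$. We prove it in an equivalent, more compact form and with an explicit bound on $n$.

\begin{thm}\label{main}
Let $e\ge6$ and $n\ge13e-46$. Every minimizer $G^{min}_{n,n-e}$ is a tree $T_{(k_1,\ldots,k_r)}\in\PP_{n,e}$ in which each of the numbers
$$k_1+1,\ k_2,\ \ldots,\ k_{r-1},\ k_r+1$$
equals $\fs$ or $\cs$. Consequently, for $2\le i,i'\le r-1$ and $j\in\{1,r\}$,
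\begin{enumerate}
\item $\fs-1\le k_j\le\fs\le k_i\le\cs+1$,
\item $0\le k_i-k_j\le2$,
\item $|k_i-k_{i'}|\le1$.
\end{enumerate}
If $e-4$ divides $n-6$, then $G^{min}_{n,n-e}=T_{(s-1,s,\ldots,s,s-1)}$.
\end{thm}

The exact results of \cite{LLS} follow with little extra work.

\begin{thm}\label{small}
Let $e\in\{6,7,8\}$ and $n\ge13e-46$. Up to isomorphism, the minimizers are exactly the following trees.
\begin{enumerate}
\item For $e=6$ and $n=2k+12,\ 2k+13$, they are $T_{(k,k)}$, $T_{(k,k+1)}$, respectively.
\item For $e=7$ and $n=3k+14,\ 3k+15,\ 3k+16$, they are $T_{(k,k,k)}$, $T_{(k,k+1,k)}$, $T_{(k,k+2,k)}$, respectively.
\item For $e=8$ and $n=4k+17,\ 4k+18,\ 4k+19$, they are $T_{(k,k+1,k,k)}$, $T_{(k,k+1,k+1,k)}$, $T_{(k,k+1,k+2,k)}$, respectively. For $n=4k+16$ there are three: $T_{(k,k,k,k)}$, $T_{(k,k,k+1,k-1)}$ and $T_{(k-1,k+1,k+1,k-1)}$.
\end{enumerate}
\end{thm}

The proof in \cite{LLS} starts from the three families of \cite{CDK}. It computes characteristic polynomials by transfer matrices, compares three sequences of spectral radii and limit points, and combines two-sided estimates of $\rho(G^{min}_{n,n-e})$ with asymptotic estimates of the $k_i$. We need none of these steps, and we quote no classification theorem. Two local changes, one at an end of the tree and one at a leaf, replace them.

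Several ingredients have earlier sources. Our edge weights are a rescaling of the $\alpha$-normal labelings of Lu and Man \cite{LM}. Exner and Jex \cite{EJ} use hyperbolic cosines along edges, and a cut at the minimum of the ground state, to compare quantum graphs. The ideas of shifting one leaf and of following a boundary case along the tree both appear in \cite{LLS}. Formula (\ref{end}) below is a local form of an equality between spectral radii of trees and of unicyclic graphs in \cite[Section 3]{LL}. What we add is the use of the minima as coordinates. In these coordinates both local changes are easy to evaluate, and all lengths are compared with one another directly.

Section 2 contains the lemmas. Theorem \ref{main} is proved in Section 3, and Theorem \ref{small} in Section 4.

\section{Notation and lemmas}
\subsection{Preliminary results}
A {\em weighting} of a graph assigns a number $w(u,v)>0$ to every ordered pair of adjacent vertices, with $w(u,v)w(v,u)=1$. The {\em load} of $u$ is $\sum_{v\sim u}w(u,v)$. If $G$ is connected, with positive eigenvector $f$ for $\lambda=\rho(G)$, then $w(u,v)=f(v)/f(u)$ is the {\em Perron weighting}. All its loads equal $\lambda$, so it satisfies
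\begin{equation}\label{rec}
w(u,v)=\Big(\lambda-\sum_{y\sim v,\ y\ne u}w(v,y)\Big)^{-1}\ge\frac1\lambda .
\end{equation}
The first lemma is standard; compare \cite{LM}.

\begin{lm}\label{load}
If a tree $T$ has a weighting with all loads at most $\lambda$, then $\rho(T)\le\lambda$. Equality holds if and only if all loads equal $\lambda$.
\end{lm}
\begin{pf}
As $T$ is a tree, there is a positive vector $g$ with $w(u,v)=g(v)/g(u)$. If $f$ is the Perron vector of $T$, then
$$\rho(T)\sum_u f(u)g(u)=f^{\top}A(T)g=\sum_u f(u)g(u)\,{\rm load}(u).$$
So $\rho(T)$ is an average of the loads with positive coefficients.
\end{pf}

The next lemma takes the place of the structure theorems of \cite{WN,CDK}.

\begin{lm}\label{shape}
Let $G$ be connected, of order $n$ and diameter $D$, with $D\ge11$, $D>n/2+2$ and $\rho(G)\le2.07$. Then $G$ arises from a path $0\sim1\sim\cdots\sim D$ by attaching one pendant path at each of some inner vertices $m_0<\cdots<m_t$. Each attached path is a single leaf, except that the first may be a $P_2$ if $m_0=2$, and the last may be a $P_2$ if $m_t=D-2$.
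\end{lm}
\begin{pf}
Use the Perron weighting. Put $b_0=0$ and $b_{j+1}=1/(2.07-b_j)$. Then
$$b_1>0.48,\qquad b_2>0.63,\qquad b_3>0.69,\qquad b_6>0.75 .$$
By (\ref{rec}) and induction, $w(u,v)\ge b_j$ whenever a non-backtracking walk of length $j$ begins with $u,v$.

Since $D\ge11$, every vertex $u$ is an end of a path of length $6$. The first edge of this path has weight above $0.75$, so the other weights at $u$ sum to less than $1.32$. As $3b_1>1.32$, the degree of $u$ is at most $3$. Suppose that $u$ has degree $3$ and no leaf neighbor. Then the other two weights both exceed $0.63$, so both are below $0.69$. Let $w(u,y)$ be either of them. As $b_3>0.69$, all neighbors of $y$ other than $u$ are leaves. There is only one such leaf, by (\ref{rec}) and $1/(2.07-2b_1)>0.69$. Hence every vertex of degree $3$ carries a leaf or two pendant $P_2$'s.

At each vertex of degree $3$, delete one leaf if there is one, and one pendant $P_2$ otherwise. What remains is connected with maximum degree at most $2$. If it is a cycle, then only leaves were deleted and $D\le n/2+2$, which is false. So it is a path, of length at least $D-4\ge7$. Wherever a $P_2$ was deleted, the other $P_2$ forms an end of this path. Thus no deleted path is longer than the distance from its point of attachment to either end, and the remaining path has length $D$.
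\end{pf}

\subsection{Our approach: valleys}
Let $\lambda=2\cosh\theta$ with $\theta>0$. Put $x=\exp(-\theta)$, so that $\lambda=x+1/x$, and put $\mu=\lambda-1/\lambda$. Define
$$\psi(a)=\frac{\cosh((a-1)\theta)}{\cosh(a\theta)}=\cosh\theta-\sinh\theta\,\tanh(a\theta).$$
The function $\psi$ is a decreasing bijection from $\mathbb R$ to $(x,1/x)$, and it is strictly convex on $[0,\infty)$. Moreover,
\begin{equation}\label{id}
\psi(a)\psi(1-a)=1,\qquad \psi(a)+\psi(-a)=\lambda,\qquad \psi(1)=2/\lambda .
\end{equation}
We let $h$ be the solution of $\psi(h)=\mu/2$. Its existence will be checked before we use it.

A segment $[m,m']$ of the main path has {\em valley} $z\in\mathbb R$ if its weights are the ratios of the function $j\mapsto\cosh((j-z)\theta)$, that is,
$$w(j,j+1)=\psi(z-j),\qquad w(j+1,j)=\psi(j+1-z)\qquad(m\le j<m').$$
We do not require $z$ to lie in the segment. By (\ref{id}), such a segment gives load $\lambda$ to its inner vertices of degree $2$. It contributes $\psi(z-m)$ to the load of $m$, and $\psi(m'-z)$ to the load of $m'$.

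A pendant leaf or $P_2$ will always be weighted so that its own vertices have load $\lambda$, as in the Perron weighting. It then contributes $1/\lambda$ or $1/\mu$, respectively, to the vertex that carries it. This gives two formulas. If $m$ carries a leaf and lies between internal paths with valleys $z$ and $z'$, then
\begin{equation}\label{mid}
{\rm load}(m)=\lambda+\psi(m-z)+\psi(z'-m)-\mu .
\end{equation}
Suppose that the vertex $2$ carries two pendant $P_2$'s, one being the start of the main path, and begins an internal path with valley $z$. Since $2/\mu=1/\psi(h)=\psi(1-h)=\lambda-\psi(h-1)$, we have
\begin{equation}\label{end}
{\rm load}(2)=\lambda+\psi(z-2)-\psi(h-1).
\end{equation}
This equals $\lambda$ exactly when $z=h+1$, and is smaller when $z>h+1$. The mirror statement holds at $D-2$.

\begin{lm}\label{valley}
Let $G$ be as in Lemma \ref{shape} with $t\ge2$, and let $\lambda=\rho(G)$. Then $\lambda>2$, and in the Perron weighting each internal path $[m_{i-1},m_i]$ has a valley $z_i$. For $1\le i\le t-1$, the numbers $\alpha_i=m_i-z_i$ and $\beta_i=z_{i+1}-m_i$ satisfy
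\begin{equation}\label{ab}
\psi(\alpha_i)+\psi(\beta_i)=\mu,\qquad \alpha_i>1,\qquad\beta_i>1 .
\end{equation}
In particular, $h$ exists and $1<\min(\alpha_i,\beta_i)\le h\le\max(\alpha_i,\beta_i)$.
\end{lm}
\begin{pf}
An internal path together with the neighbors of its ends is a proper subgraph of $G$. It has spectral radius $2$, with eigenvector $1$ on the leaves and $2$ elsewhere. So $\lambda>2$.

Let $[m,m']$ be an internal path. Since $m'$ has degree $3$ and $2/\lambda>x$, (\ref{rec}) gives
$$w(m'-1,m')\ge\frac1{\lambda-2/\lambda}>\frac1{\lambda-x}=x .$$
By (\ref{rec}) again, $w(j,j+1)>x$ implies $w(j-1,j)>x$. Hence $w(m,m+1)>x$, and in the same way $w(m+1,m)>x$. So $w(m,m+1)$ lies in $(x,1/x)$ and equals $\psi(z-m)$ for some $z$. This weight determines the others on the path, because all inner loads equal $\lambda$. Thus $z$ is a valley.

The equation in (\ref{ab}) follows from (\ref{mid}). From $\lambda\le2.07$ we get $x>0.75$ and $\mu<1.6$. So $\psi(\alpha_i)$ and $\psi(\beta_i)$ are less than $\mu-x<0.85<\psi(1)$, which gives $\alpha_i,\beta_i>1$.
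\end{pf}

\subsection{A comparison tree}
\begin{lm}\label{upper}
If $e\ge6$ and $n\ge13e-46$, then some tree in $\PP_{n,e}$ has spectral radius at most $2.07$.
\end{lm}
\begin{pf}
Take $\lambda=2.07$. Six steps of the recursion $\psi(a+1)=1/(\lambda-\psi(a))$, starting at $\psi(0)=1.035$, give $\psi(6)=0.789\ldots<0.793\ldots=\mu/2$. So $h$ exists and $h<6$.

The hypothesis says that $D-2\ge12r$. Choose integers $1=p_0<p_1<\cdots<p_r=D-1$ with all gaps at least $12$, and take the tree in $\PP_{n,e}$ with leaves attached at $p_1,\ldots,p_{r-1}$. Give its $i$-th internal path the valley $(p_{i-1}+p_i)/2$. By (\ref{mid}) and (\ref{end}), all loads are at most $\lambda$, and Lemma \ref{load} applies.
\end{pf}

\section{Proof of Theorem \ref{main}}
Let $G$ be a minimizer and $\lambda=\rho(G)$. By Lemma \ref{upper}, $\lambda\le2.07$. Also $D\ge26$ and $n>2e+4$, so Lemma \ref{shape} applies. There are $e-1$ vertices off the main path, hence $e-1\le t+3$ and $t\ge2$. We give $G$ its Perron weighting and use the notation of Lemma \ref{valley}.

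\subsection{Part 1: the two ends}
Suppose that the path attached at $m_0$ is a single leaf. The two weights at $m_0$ outside the first internal path are at least $1/\lambda$ each. Hence
$$\psi(z_1-m_0)\le\lambda-2/\lambda=\psi(-1),$$
and $z_1\ge m_0-1\ge0$. By Lemma \ref{valley},
$$z_2=z_1+\alpha_1+\beta_1>h+1 .$$
Delete the leaves attached at $m_0$ and $m_1$, and attach a $P_2$ at the vertex $2$. The new tree has order $n$ and diameter $D$, and its first internal path is $[2,m_2]$. Give this path the valley $z_2$, and keep all weights beyond it. By (\ref{end}), the vertex $2$ has load less than $\lambda$. All other loads equal $\lambda$. By Lemma \ref{load}, this contradicts the minimality of $G$.

So a $P_2$ is attached at $m_0=2$, and by symmetry at $m_t=D-2$. Therefore $t=r$ and $G=T_{(k_1,\ldots,k_r)}\in\PP_{n,e}$.

\subsection{Part 2: the internal paths}
By (\ref{end}), $z_1=h+1$ and $z_r=D-1-h$. Set
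$$\beta_0=\alpha_r=h,\qquad \ell_i=\beta_{i-1}+\alpha_i\quad(1\le i\le r).$$
The $\ell_i$ are integers:
\begin{equation}\label{ell}
(\ell_1,\ldots,\ell_r)=(k_1+2,\ k_2+1,\ \ldots,\ k_{r-1}+1,\ k_r+2).
\end{equation}
Their average is $(D-2)/r=s+1$. It therefore suffices to show that any two of them differ by at most $1$.

We first claim that
\begin{equation}\label{one}
|\alpha_i-\beta_i|\le1\qquad(1\le i\le r-1).
\end{equation}
Suppose not, say $\beta_i>\alpha_i+1$. Then $m_{i+1}-m_i\ge\beta_i+\alpha_{i+1}-1>2$, so the vertex $m_i+1$ has degree $2$. Move the leaf from $m_i$ to $m_i+1$, and keep all valleys. Strict convexity gives
$$\psi(\alpha_i+1)+\psi(\beta_i-1)<\psi(\alpha_i)+\psi(\beta_i)=\mu .$$
By (\ref{mid}), the vertex $m_i+1$ now has load less than $\lambda$, while all other loads equal $\lambda$. This again contradicts minimality and proves (\ref{one}).

Let $c$ be the solution of $\psi(c)+\psi(c+1)=\mu$. It exists and satisfies $c<h<c+1$, because $\psi$ is continuous and decreasing and $2\psi(h)=\mu$. By (\ref{ab}), $\beta_i$ is a strictly decreasing function of $\alpha_i$, and this function exchanges $c$ and $c+1$. So $\alpha_i<c$ would force $\beta_i>c+1$, and $\alpha_i>c+1$ would force $\beta_i<c$. Both contradict (\ref{one}). Thus
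\begin{equation}\label{window}
\mbox{all $\alpha_i$ and $\beta_i$ lie in $[c,c+1]$, and all $\ell_i$ lie in $[2c,2c+2]$.}
\end{equation}

If $2c$ is not an integer, then $[2c,2c+2]$ contains only two integers, which are consecutive, and we are done.

Now let $2c$ be an integer, and put $I=(c,c+1)$. If $\beta_{i-1}\in I$, then $2c<\ell_i<2c+2$, so $\ell_i=2c+1$. Then $\alpha_i=2c+1-\beta_{i-1}\in I$, and hence $\beta_i\in I$ if $i<r$. Since $\beta_0=h\in I$, induction shows that all $\ell_i$ equal $2c+1$.

In both cases every $\ell_i-1$ is $\fs$ or $\cs$. By (\ref{ell}), this is the first assertion of Theorem \ref{main}. It gives $k_i\in\{\fs,\cs\}$ for $2\le i\le r-1$ and $k_j\in\{\fs-1,\cs-1\}$ for $j\in\{1,r\}$, and the remaining assertions follow at once. \hfill$\Box$

\section{Proof of Theorem \ref{small}}
Theorem \ref{main} determines the minimizer when $e=6$, and also whenever all $\ell_i$ are equal. So let $r\in\{3,4\}$, and suppose that the $\ell_i$ take two values $L$ and $L+1$. By Part 2, $2c$ is not an integer and $L<2c+1<L+1$.

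If $\ell_1\ne\ell_r$, we may assume that $\ell_1=L$ and $\ell_r=L+1$. Then $\alpha_1=L-h$ and $\beta_{r-1}=L+1-h$ differ by $1$. By (\ref{window}) and (\ref{ab}),
\begin{equation}\label{asym}
\alpha_1=\alpha_{r-1}=c,\qquad \beta_1=\beta_{r-1}=c+1,\qquad h+c=L .
\end{equation}

\subsection{$e=7$}
Here (\ref{asym}) would give $\ell_2=2c+1$, which is not an integer. So $\ell_1=\ell_3$, and $(\ell_1,\ell_2,\ell_3)$ is $(L,L+1,L)$ or $(L+1,L,L+1)$. The sum $D-2$ decides which, and (\ref{ell}) gives item 2.

\subsection{$e=8$}
Here (\ref{asym}) gives $\ell_2\ge2c+1\ge\ell_3$, so $\ell_2=L+1$ and $\ell_3=L$. Including the sequences with $\ell_1=\ell_4$, the candidates up to reversal are $(L,L+1,L,L)$, $(L+1,L+1,L,L+1)$, and three sequences with sum $4L+2$:
$$(L,L+1,L,L+1),\qquad(L,L+1,L+1,L),\qquad(L+1,L,L,L+1).$$
It remains to show that if one of these three gives a minimizer $G$, then all do.

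In each case $h+c=L$. For the first sequence this is (\ref{asym}). For the other two, the symmetry of $G$ gives $\alpha_2=\beta_2=h$. Then $\{\alpha_1,\beta_1\}=\{L-h,L+1-h\}$, and (\ref{window}) forces $L-h=c$.

Now keep $\lambda=\rho(G)$. Take $\beta_0=\alpha_2=\beta_2=\alpha_4=h$, and let each of $(\alpha_1,\beta_1)$ and $(\alpha_3,\beta_3)$ be $(c,c+1)$ or $(c+1,c)$. These choices produce all three sequences, each with a weighting whose loads all equal $\lambda$. By Lemma \ref{load}, the three trees have spectral radius $\lambda$. Item 3 now follows from (\ref{ell}). \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BN} A. E. Brouwer and A. Neumaier, The graphs with spectral radius between $2$ and $\sqrt{2+\sqrt5}$, {\em Linear Algebra Appl.} 114/115 (1989), 273--276.
\bibitem{CDK} S. M. Cioab\u{a}, E. R. van Dam, J. H. Koolen and J.-H. Lee, Asymptotic results on the spectral radius and the diameter of graphs, {\em Linear Algebra Appl.} 432 (2010), 722--737.
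\bibitem{CDG} D. Cvetkovi\'c, M. Doob and I. Gutman, On graphs whose spectral radius does not exceed $(2+\sqrt5)^{1/2}$, {\em Ars Combin.} 14 (1982), 225--239.
\bibitem{DK} E. R. van Dam and R. E. Kooij, The minimal spectral radius of graphs with a given diameter, {\em Linear Algebra Appl.} 423 (2007), 408--419.
\bibitem{EJ} P. Exner and M. Jex, On the ground state of quantum graphs with attractive $\delta$-coupling, arXiv:1110.1800.
\bibitem{LL} J. Lan and L. Lu, Diameters of graphs with spectral radius at most $\frac32\sqrt2$, arXiv:1112.4947.
\bibitem{LLS} J. Lan, L. Lu and L. Shi, Graphs with diameter $n-e$ minimizing the spectral radius, arXiv:1110.2444.
\bibitem{LS} J. Lan and L. Shi, Graphs of order $n$ and diameter $2(n-1)/3$ minimizing the spectral radius, arXiv:1405.5015.
\bibitem{LM} L. Lu and S. Man, Connected hypergraphs with small spectral radius, arXiv:1402.5402.
\bibitem{Smith} J. H. Smith, Some properties of the spectrum of a graph, in {\em Combinatorial Structures and their Applications}, Gordon and Breach, New York, 1970, 403--406.
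\bibitem{WN} R. Woo and A. Neumaier, On graphs whose spectral radius is bounded by $\frac32\sqrt2$, {\em Graphs Combin.} 23 (2007), 713--726.
\bibitem{YSL} X.-Y. Yuan, J.-Y. Shao and Y. Liu, The minimal spectral radius of graphs of order $n$ with diameter $n-4$, {\em Linear Algebra Appl.} 428 (2008), 2840--2851.
\end{thebibliography}
\end{document}
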